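\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\,\frac{\mathrm dt}{t}}
\newcommand{\core}{\mathscr D_+}
\DeclareMathOperator{\Var}{Var}
\title[Noncommutative jump and variation estimates]
{Weak type $(1,1)$ jump and variation estimates for noncommutative rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

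\begin{document}
\begin{abstract}
We obtain weak type $(1,1)$ estimates for the jumps, at the critical exponent $2$, and for the $\varrho$-variation, $\varrho>2$, of truncated rough singular integrals acting on operator-valued functions. The angular kernel is only assumed to lie in $L\log L$ and to have mean zero. The result contains both the noncommutative maximal inequality of Cao and Li and the scalar jump and variation inequalities of Bhojak and Shrivastava. The proof replaces stopping times by duality and controls the bad function by a damped summation over the scales.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and a complex function $\Omega\in L(\log^+L)(S^{d-1})$ with
\begin{equation}\label{eq:mean}
\int_{S^{d-1}}\Omega\dd\sigma=0,
\end{equation}
$\sigma$ being the surface measure. This paper concerns the truncations
\[
T_{\Omega,\varepsilon}f(x)=\int_{|y|>\varepsilon}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\dd y,
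\qquad \varepsilon>0,
\]
of the rough singular integral of Calder\'on and Zygmund \cite{CZ}. After the work of Christ and Rubio de Francia \cite{CR} and Hofmann \cite{Hof}, Seeger \cite{Seeger} showed that the limiting operator is of weak type $(1,1)$ in every dimension. Lai \cite{LaiMax} proved the same for the maximal truncation.

Jump and variation inequalities, which go back to L\'epingle \cite{Lep} and Bourgain \cite{Bou}, are stronger than maximal inequalities: they bound the oscillation of a family as well as its size. For $(T_{\Omega,\varepsilon})_\varepsilon$ on $L_p$, $1<p<\infty$, they were established in \cite{CJRW,JSW,DHL}. The case $p=1$ was asked for by Jones, Seeger and Wright \cite{JSW} and settled by Bhojak and Shrivastava \cite{BS}.

For operator-valued functions, the endpoint theory rests on the Calder\'on--Zygmund decompositions of Parcet \cite{Parcet} and of Cadilhac, Conde-Alonso and Parcet \cite{CCP}. Seeger's theorem was extended to this setting by Cao, Li and Wu \cite{CLW} and by Hong, Wang, Wang and Xu \cite{HWWX}; see also \cite{LaiNC}. Maximal truncations were studied by Hong, Lai and Xu \cite{HLX}, and Cao and Li \cite{CL} proved their weak type $(1,1)$ for $\Omega\in L\log L$. The noncommutative substitutes for variational estimates that we know of, such as the square function estimate of \cite{HX}, concern one sequence of radii fixed in advance. Here we prove jump and variation estimates in which a single projection serves for all sequences of radii.

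Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, and $\A=L_\infty(\R^d)\overline\otimes\M$ carries the trace $\varphi=\int\otimes\,\tau$. We assume $\Omega\ne0$ and write
\[
C_\Omega=\int_{S^{d-1}}|\Omega|\Big(1+\log^+\frac{|\Omega|}{\|\Omega\|_1}\Big)\dd\sigma .
\]
In polar coordinates one sees that the kernel of $T_{\Omega,\varepsilon}$ belongs to $L_1+L_\infty$ and tends to zero there as $\varepsilon\to\infty$. Hence $T_{\Omega,\varepsilon}$ is bounded from $L_1(\A)$ to $L_1(\A)+\A$. We put $T_{\Omega,\infty}=0$.

For a scalar family $u=(u_\varepsilon)_{0<\varepsilon\le\infty}$, let
\[
V_\varrho(u)=\sup_{\varepsilon_0<\dots<\varepsilon_N}
\Big(\sum_{j=1}^N|u_{\varepsilon_j}-u_{\varepsilon_{j-1}}|^\varrho\Big)^{1/\varrho},
\]
and let $N_\mu(u)$ be the supremum of the integers $N\ge0$ for which there are $s_1<t_1\le\dots\le s_N<t_N$ with $|u_{t_j}-u_{s_j}|>\mu$ for all $j$. For a family $x=(x_\varepsilon)$ in $\A$, set
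\[
\mathcal V_\varrho(x)=\sup_\omega V_\varrho\big((\omega(x_\varepsilon))_\varepsilon\big),\qquad
\mathcal N_\mu(x)=\sup_\omega N_\mu\big((\omega(x_\varepsilon))_\varepsilon\big),
\]
where $\omega$ runs over the normal functionals on $\A$ of norm at most one. Thus $\mathcal V_\varrho(x)$ is the least constant $B$ such that
\[
\Big\|\sum_jc_j(x_{\varepsilon_j}-x_{\varepsilon_{j-1}})\Big\|_\infty\le B\|c\|_{\ell_{\varrho'}}
\]
for all $\varepsilon_0<\dots<\varepsilon_N$ and all scalars $c_j$.

\begin{theorem}\label{thm:main}
Let $\Omega\in L(\log^+L)(S^{d-1})$ satisfy \eqref{eq:mean}, and let $f\in L_1(\A)$ and $\lambda>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every $\mu>0$ there is a projection $e\in\A$ such that
\[
\mu\,\mathcal N_\mu\big((eT_{\Omega,\varepsilon}fe)_\varepsilon\big)^{1/2}\le\lambda,
\qquad \lambda\varphi(1-e)\le C_dC_\Omega\|f\|_1 .
\]
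\item For every $2<\varrho<\infty$ there is a projection $e\in\A$ such that
\[
\mathcal V_\varrho\big((eT_{\Omega,\varepsilon}fe)_\varepsilon\big)\le\lambda,
\qquad \lambda\varphi(1-e)\le C_d\Big(\frac{\varrho}{\varrho-2}\Big)^{1/2}C_\Omega\|f\|_1 .
\]
\end{enumerate}
\end{theorem}

Both parts come from an approximation by step functions, in which the projection does not depend on the size of the jumps.

\begin{theorem}\label{thm:step}
Under the same assumptions there is a projection $\zeta\in\A$ with $\lambda\varphi(1-\zeta)\le C_dC_\Omega\|f\|_1$ and the following property. For every $\mu>0$ there are countably many $t_i\in(0,\infty)$ and $v_i\in L_1(\A)$ such that
\[
\sup_{\varepsilon>0}\Big\|\zeta T_{\Omega,\varepsilon}f\zeta-\sum_{i:\,t_i>\varepsilon}v_i\Big\|_\infty\le\mu,
\qquad
\sum_i\|v_i\|_1\le C_d\Big(1+\frac\lambda\mu\Big)C_\Omega\|f\|_1 .
\]
\end{theorem}

\begin{remark}
Since $T_{\Omega,\infty}=0$, Theorem~\ref{thm:main}(ii) gives $\sup_\varepsilon\|eT_{\Omega,\varepsilon}fe\|_\infty\le\lambda$, which is \cite[Theorem~1.1]{CL}. If $\M=\C$ and $e=\one_E$, then $\mathcal V_\varrho$ and $\mathcal N_\mu$ are the essential suprema over $E$ of the usual pointwise quantities, so Theorem~\ref{thm:main} is the main theorem of \cite{BS}. For noncommutative $\M$ the two theorems seem to be new even for the Riesz transforms. The appendix proves them for rough averages as well. We do not consider the nonhomogeneous kernels of \cite[Appendix~A]{CL}.
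\end{remark}

There are two obstacles. The first appears already in $L_2$: the scalar proofs rely on L\'epingle's inequality, and so on stopping a path at its successive jumps, which has no meaning for operators. We start instead from the description of jumps by a $K$-functional, due to Pisier and Xu \cite{PX88} and Mirek, Stein and Zorin-Kranich \cite{MSZ}, of which Theorem~\ref{thm:step} is an operator version. We prove the dual inequality, and for the good function this reduces to a telescoping sum.

The second obstacle is the bad function. In \cite{LaiMax,BS} it is handled by sorting cubes into generations and applying a Rademacher--Menshov theorem. In \cite{CL}, ordered products of support projections and Cauchy's formula take the place of this step and give a maximal bound. We keep three ideas from \cite{CL}: enlarged grids, domination by positive $2\times2$ matrices, and ordered products. Our products are formed from resolvents, and come from a damped recursion over the scales. Its energy inequality splits the partial sums into a uniformly small part and a part of small total variation. The latter is measured by one column, which we estimate with Seeger's microlocal decomposition in a matrix amplification of $\A$. No result of \cite{CL} or \cite{BS} is used.

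Section~\ref{sec:pre} fixes notation and decomposes the bad function. In Section~\ref{sec:main} both theorems are derived from two lemmas, one for the good function and one for the bad function. These are proved in Sections~\ref{sec:good} and~\ref{sec:bad}. Appendix~\ref{sec:avg} treats averages. We write $A\lesssim B$ for $A\le C_dB$, where $C_d$ may vary but depends on $d$ alone, and in particular not on $\M$.

\section{Preliminaries}\label{sec:pre}

\subsection{Noncommutative measure spaces}

We refer to \cite{PX03} for noncommutative $L_p$-spaces and identify $L_p(\A)$ with $L_p(\R^d;L_p(\M))$ for $p<\infty$. For positive $A,D$, write
\[
X\prec(A,D)\qquad\text{if}\qquad\begin{pmatrix}A&X\\X^*&D\end{pmatrix}\ge0 .
\]
Equivalently, $X=A^{1/2}vD^{1/2}$ for a contraction $v\in\A$. The relation is preserved by sums and integrals, by enlarging $A$ and $D$, and by multiplying $X$ by a scalar of modulus at most one. It implies
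\[
UX\prec(UAU^*,D),\qquad K*X\prec(|K|*A,|K|*D)
\]
for $U\in\A$ and scalar $K\in L_1(\R^d)$. By H\"older's inequality it also implies
\begin{equation}\label{eq:holder}
\|X\|_r\le\|A\|_1^{1/2}\|D\|_p^{1/2}\quad\Big(\frac2r=1+\frac1p\Big),\qquad
|\varphi(bX)|^2\le\varphi(A)\,\varphi(bb^*D)\quad(b\in\A).
\end{equation}

The next fact is standard; compare \cite[Section~2]{JX}.

\begin{lemma}\label{lem:cut}
Let $\sum_i\|v_i\|_1<\infty$ and $t>0$. There is a projection $e$ with $t\varphi(1-e)\le2\sum_i\|v_i\|_1$ such that $\|e(\sum_ic_iv_i)e\|_\infty\le t$ whenever $|c_i|\le1$. In particular, $\sum_i|\omega(ev_ie)|\le t$ for every normal functional $\omega$ of norm at most one.
\end{lemma}

\begin{proof}
Put $w=\sum_i(|v_i|+|v_i^*|)$. Since $v_i\prec(|v_i^*|,|v_i|)$, we have $\sum_ic_iv_i\prec(w,w)$. Take $e=\one_{[0,t]}(w)$.
\end{proof}

We quote two theorems. The first is the dual form of the noncommutative Hardy--Littlewood maximal inequality \cite{Mei,HLW}. The second is the vector-valued Mikhlin theorem \cite{Zim}; it applies because $L_p(\M)$ is a UMD space with a constant depending only on $p$ \cite{PX03}.

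\begin{lemma}\label{lem:inputs}
Let $1<p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For finitely many balls $B_i$ centred at $0$ and positive $b_i\in L_p(\A)$,
\[
\Big\|\sum_i|B_i|^{-1}\one_{B_i}*b_i\Big\|_p\le C_{d,p}\Big\|\sum_ib_i\Big\|_p .
\]
\item A scalar Fourier multiplier $m$, smooth away from $0$, with $|\xi|^{|\beta|}|\partial^\beta m(\xi)|\le1$ for $|\beta|\le d$, has norm at most $C_{d,p}$ on $L_p(\A)$.
\end{enumerate}
\end{lemma}

\subsection{The dyadic martingales}

Denote by $\Q_k$ the half-open dyadic cubes of side $2^{-k}$, by $\A_k$ the algebra of elements of $\A$ that are constant on these cubes, and by $\E_k$ the conditional expectation onto $\A_k$. We abbreviate $\E_kf$ to $f_k$. If $E\subset\R^d$ is bounded and measurable and $D\ge0$, covering $x-E$ by cubes of $\Q_m$ gives
\begin{equation}\label{eq:cover}
\one_E*D\le\one_{E^+}*\E_mD,\qquad E^+=E+[-2^{-m},2^{-m}]^d .
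\end{equation}

We also need the three lattice construction \cite{LN}. For $\gamma\in(\Z/3\Z)^d$, let
\[
\Q_k^\gamma=\{2^{-k}(z+[0,3)^d):z\in\Z^d,\ z\equiv(-1)^k\gamma \bmod 3\}.
\]
This is a partition of $\R^d$ into unions of cubes of $\Q_k$. As $2\equiv-1\bmod3$, it is refined by $\Q_{k+1}^\gamma$. For $Q\in\Q_k$, the concentric triple $3Q$ belongs to exactly one $\Q_k^\gamma$. Hence the indicators $\chi_k^\gamma$ of $\bigcup\{Q\in\Q_k:3Q\in\Q_k^\gamma\}$ satisfy $\sum_\gamma\chi_k^\gamma=1$. If $U\in\A$ is constant on the cubes of $\Q_k^\gamma$ and the scalar kernel $K$ is supported in $\{|y|\le2^{-k}\}$, then
\begin{equation}\label{eq:commute}
U\big(K*(\chi_k^\gamma X)\big)=K*(U\chi_k^\gamma X).
\end{equation}

\subsection{Noncommutative Calder\'on--Zygmund decomposition}\label{sec:cz}

Let $\core$ be the set of finite sums of tensors $\phi\otimes x$ with $0\le\phi\in C_c^\infty(\R^d)$ and $0\le x\in L_1(\M)\cap\M$. It is dense in $L_1(\A)_+$. Fix $f\in\core$. Cuculescu's construction at height one \cite{Cuc,Parcet} gives decreasing projections $q_k\in\A_k$, equal to $1$ for $k$ sufficiently negative, such that
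\begin{equation}\label{eq:cuc}
q_kf_kq_k\le q_k,\qquad p_kf_kq_k=0,\qquad\varphi(1-q)\le\|f\|_1,
\end{equation}
where $p_k=q_{k-1}-q_k$ and $q=\bigwedge_kq_k$. Since $f_k\le2^df_{k-1}$, also
\begin{equation}\label{eq:reg}
q_{k-1}f_kq_{k-1}\le2^dq_{k-1}.
\end{equation}
The good function of \cite{CCP} is $g=qfq+\sum_kp_kf_kp_k$. It satisfies $0\le g\le2^d$ and $\|g\|_1=\|f\|_1$, so that $\|g\|_2^2\le2^d\|f\|_1$. Write $p_k=\sum_{Q\in\Q_k}\one_Q\otimes\pi_Q$ and put
\begin{equation}\label{eq:zeta}
\zeta=1-\bigvee_k\bigvee_{Q\in\Q_k}\one_{3Q}\otimes\pi_Q .
\end{equation}
Then $\varphi(1-\zeta)\le3^d\|f\|_1$.

\subsection{The functions \texorpdfstring{$w_k^n$ and $X_k^n$}{w and X}}

Let $n\ge1$. We call a sequence $X=(X_k)_{k\in\Z}$ in $L_1(\A)\cap\A$ \emph{admissible of depth $n$ and mass $M$} if there are positive $A_k,D_k\in L_1(\A)\cap\A$ with
\begin{equation}\label{eq:adm}
\begin{gathered}
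X_k\prec(A_k,D_k),\qquad\E_{k+n-1}X_k=0,\\
\sum_k\|A_k\|_1\le M,\qquad\sum_k\|D_k\|_1\le M,\qquad\sum_k\E_{k+n}D_k\le1 .
\end{gathered}
\end{equation}
Then $\sum_k\|X_k\|_1\le M$ by \eqref{eq:holder}. Only the mass of $A_k$ is restricted. Consequently admissibility is preserved when $X_k$ is multiplied on the left by a contraction of $\A_k$.

For $k\in\Z$ and $n\ge0$, put $m=k+n$, $P_k^n=q_k-q_m$ and
\[
w_k^n=P_k^nfP_k^n+P_k^nf_mq_m+q_mf_mP_k^n-\sum_{k<i\le m}p_if_ip_i .
\]
Note that $w_k^0=0$. These functions are partial sums of the blocks in Parcet's decomposition \cite{Parcet}. The idea of summing the blocks before taking $L_1$ norms, as in (ii) below, is from \cite{CLW}.

\begin{lemma}\label{lem:w}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For each $k$, $w_k^n\to q_k(f-g)q_k$ in $L_1(\A)$ as $n\to\infty$.
\item $\sum_k\|w_k^n\|_1\le4n\|f\|_1$.
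\item For $n\ge1$, $w_k^n-w_k^{n-1}=C_dn\,(X_k^n+(X_k^n)^*)$, where $(X_k^n)_k$ is admissible of depth $n$ and mass $\|f\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi(q_m-q)\to0$ and $f_m\to f$ in $L_1(\A)$, the limit in (i) exists and equals $q_kfq_k-qfq-\sum_{i>k}p_if_ip_i=q_k(f-g)q_k$.

We have $\sum_kP_k^n=n(1-q)$, and therefore
\begin{equation}\label{eq:count}
\sum_kP_k^n\le n,\qquad\sum_k\varphi(P_k^n)\le n\|f\|_1,\qquad\sum_k\varphi(P_k^nf)\le n\|f\|_1 .
\end{equation}
As $P_k^n\in\A_m$ and $\|f_m^{1/2}q_m\|_\infty\le1$,
\[
\|P_k^nf_mq_m\|_1\le\|P_k^n\|_2\|P_k^nf_m^{1/2}\|_2=\varphi(P_k^n)^{1/2}\varphi(P_k^nf)^{1/2}.
\]
The first and last terms of $w_k^n$ each have norm $\varphi(P_k^nf)$. Thus $\|w_k^n\|_1\le3\varphi(P_k^nf)+\varphi(P_k^n)$, and (ii) follows.

For (iii), let $P=P_k^{n-1}\in\A_{m-1}$, $p=p_m$ and $P'=P+\frac12p$. Using $P_k^n=P+p$, $q_m=q_{m-1}-p$ and $pf_mq_m=0$, we find $w_k^n-w_k^{n-1}=X+X^*$ with
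\[
X=P'(f-f_m)p+x,\qquad x=q_{m-1}(f_m-f_{m-1})P .
\]
Both summands are annihilated by $\E_{m-1}$. Since $x=xP\prec(xx^*,P)$, we have $X\prec(A,D)$, where
\[
A=P'(f+f_m)P'+xx^*,\qquad D=p(f+f_m)p+P .
\]
By \eqref{eq:cuc} and \eqref{eq:reg},
\[
\|x\|_2\le\|q_{m-1}f_m^{1/2}\|_\infty\|f_m^{1/2}P\|_2+\|q_{m-1}f_{m-1}^{1/2}\|_\infty\|f_{m-1}^{1/2}P\|_2\lesssim\varphi(Pf)^{1/2}.
\]
Hence $\|A\|_1\lesssim\varphi(P_k^nf)$. Also $\E_mD=2pf_mp+P\le2^{d+1}P_k^n$. In view of \eqref{eq:count}, dividing $X$, $A$ and $D$ by $C_dn$ gives \eqref{eq:adm}.
\end{proof}

\subsection{Spherical means and test functions}

For $\Psi\in L_1(S^{d-1})$ and $t>0$, let
\[
S_t^\Psi h=\int_{S^{d-1}}\Psi(\theta)h(\cdot-t\theta)\dd\sigma(\theta),
\qquad\text{so that}\qquad
T_{\Omega,s}h-T_{\Omega,s'}h=\int_s^{s'}S_t^\Omega h\dt .
\]
A \emph{test function} is a function
\[
a_t=\sum_{i=1}^Na_i\one_{(t_{i-1},t_i]}(t),\qquad0<t_0<\dots<t_N<\infty,\quad a_i\in L_1(\A)\cap\A .
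\]
With $a_0=a_{N+1}=0$, we set $\|a\|_\infty=\max_i\|a_i\|_\infty$ and $\Var(a)=\sum_{i=0}^N\|a_{i+1}-a_i\|_1$. Let $I_k=(2^{-k-1},2^{-k}]$. For a sequence $b=(b_k)_{k\in\Z}$ in $L_1(\A)$, define
\[
\Lambda_\Psi(a,b)=\sum_k\int_{I_k}\varphi(a_tS_t^\Psi b_k)\dt .
\]
The sum is finite, and a single function is regarded as a constant sequence. Clearly
\begin{equation}\label{eq:trivial}
|\Lambda_\Psi(a,b)|\le\|\Psi\|_1\|a\|_\infty\sum_k\|b_k\|_1 .
\end{equation}

Let $t\in I_k$, $i\le k$ and $Q\in\Q_i$. Then $S_t^\Psi(\one_Q\pi_Qh)=(\one_{3Q}\otimes\pi_Q)S_t^\Psi(\one_Qh)$, which vanishes when multiplied on the left by $\zeta$. The same is true on the right, and $1-q_k=\sum_{i\le k}p_i$. Therefore
\begin{equation}\label{eq:local}
\zeta(S_t^\Psi h)\zeta=\zeta S_t^\Psi(q_khq_k)\zeta\qquad(t\in I_k,\ h\in L_1(\A)).
\end{equation}

\section{Proof of the main theorems}\label{sec:main}

We begin with Theorem~\ref{thm:step} for $f\in\core$. By homogeneity in $\Omega$ and in $f$, we may assume that $\|\Omega\|_1=1$ and $\lambda=C_\Omega$. The projection $\zeta$ of \eqref{eq:zeta} then has the required trace bound.

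\subsection{Reduction to a dual estimate}

We shall prove that every test function with $a_t=\zeta a_t\zeta$ satisfies
\begin{equation}\label{eq:dual}
|\Lambda_\Omega(a,f)|\lesssim C_\Omega\Big[\|f\|_1\|a\|_\infty+\big(\|f\|_1\|a\|_\infty\Var(a)\big)^{1/2}\Big].
\end{equation}
The next lemma turns such an estimate into a decomposition.

\begin{lemma}\label{lem:HB}
Let $x_1,\dots,x_N\in L_2(\A)$ and $\mu,B>0$. Suppose that
\[
\Big|\sum_{i=1}^N\varphi(a_ix_i)\Big|\le\mu\sum_{i=0}^N\|a_{i+1}-a_i\|_1+B\max_i\|a_i\|_\infty
\]
for all $a_i\in L_1(\A)\cap\A$ with $a_0=a_{N+1}=0$. Then there are $v_i\in L_1(\A)$ with
\[
\sum_i\|v_i\|_1\le2B,\qquad\max_i\Big\|\sum_{j\ge i}(x_j-v_j)\Big\|_\infty\le3\mu .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C\subset L_2(\A)^N$ be the convex set of sequences $(u_i+z_i-z_{i+1})_{i=1}^N$, where $u_i,z_i\in L_2(\A)$, $\sum_i\|u_i\|_1\le B$ and $\|z_i\|_\infty\le\mu$ for $1\le i\le N+1$. Summation by parts shows that its support function at $(a_i)\in L_2(\A)^N$ is the right side of the hypothesis. This is infinite unless all $a_i$ lie in $L_1(\A)\cap\A$. By the Hahn--Banach theorem, $(x_i)$ belongs to the closure of $\mathcal C$. So we can write
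\[
x_i=u_i+z_i-z_{i+1}+r_i,\qquad\|r_i\|_2^2\le\mu B/N^2 .
\]
The operator $r_i'=r_i\one_{(\mu/N,\infty)}(|r_i|)$ satisfies $\|r_i'\|_1\le B/N$ and $\|r_i-r_i'\|_\infty\le\mu/N$. Take $v_i=u_i+r_i'$.
\end{proof}

\subsection{The good function}

The following lemma is proved in Section~\ref{sec:good}. It is a dual, operator-valued form of the $L_2$ jump inequality of \cite{DHL}.

\begin{lemma}\label{lem:good}
Let $\Omega$ satisfy \eqref{eq:mean}. For every test function $a$ and every $h\in L_1(\A)\cap\A$,
\[
|\Lambda_\Omega(a,h)|\lesssim C_\Omega\|h\|_2\big(\|a\|_\infty\Var(a)\big)^{1/2}.
\]
\end{lemma}

As $\|g\|_2^2\lesssim\|f\|_1$, the term $\Lambda_\Omega(a,g)$ is bounded by the right side of \eqref{eq:dual}.

\subsection{The bad function}\label{sec:badsum}

No cancellation of $\Omega$ is used in this subsection. We may assume $\|a\|_\infty=1$. The main estimate, proved in Section~\ref{sec:bad}, is the following.

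\begin{lemma}\label{lem:bad}
There is $\delta>0$, depending only on $d$, such that
\[
|\Lambda_\Psi(a,X)|\lesssim2^{-\delta n}\|\Psi\|_\infty\big[M+(M\Var(a))^{1/2}\big]
\]
for all $\Psi\in L_\infty(S^{d-1})$, all test functions $a$ with $\|a\|_\infty\le1$, and all admissible $X$ of depth $n$ and mass $M$.
\end{lemma}

The same bound holds for $X^*=(X_k^*)_k$, because $\Lambda_\Psi(a,X^*)$ is the complex conjugate of $\Lambda_{\overline\Psi}(a^*,X)$.

By \eqref{eq:local} and Lemma~\ref{lem:w}(i),
\[
\Lambda_\Omega(a,f-g)=\lim_{N\to\infty}\Lambda_\Omega(a,w^N),\qquad w^N=(w_k^N)_k .
\]
For $n\ge1$, put $\Omega^{(n)}=\Omega\one_{\{|\Omega|\le2^{\delta n/2}\}}$ and $\Omega_n=\Omega^{(n+1)}-\Omega^{(n)}$. Since $\Omega-\Omega^{(n)}=\sum_{j\ge n}\Omega_j$ in $L_1$ and $w^0=0$,
\[
\Lambda_\Omega(a,w^N)=\sum_{n=1}^N\Lambda_{\Omega^{(n)}}(a,w^n-w^{n-1})+\sum_{j\ge1}\Lambda_{\Omega_j}(a,w^{\min(j,N)}).
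\]
Lemmas~\ref{lem:w}(iii) and~\ref{lem:bad} bound the first sum by
\[
C_d\sum_{n\ge1}n2^{-\delta n/2}\big[\|f\|_1+(\|f\|_1\Var(a))^{1/2}\big].
\]
We have $|\Omega|>2^{\delta j/2}$ wherever $\Omega_j\ne0$, and these sets are disjoint. So \eqref{eq:trivial} and Lemma~\ref{lem:w}(ii) bound the second sum by
\[
4\|f\|_1\sum_{j\ge1}j\|\Omega_j\|_1\le\frac8\delta\|f\|_1\int_{S^{d-1}}|\Omega|\log_2^+|\Omega|\dd\sigma\lesssim C_\Omega\|f\|_1 .
\]
As $C_\Omega\ge1$, this proves \eqref{eq:dual} for $f-g$, and hence for $f$.

\subsection{Completion of Theorem~\ref{thm:step}}\label{sec:complete}

Let $\mu>0$ and $f\in\core$. By \eqref{eq:mean}, $\|S_t^\Omega f\|_\infty=O(\min(t,1))$. Thus $\varepsilon\mapsto T_{\Omega,\varepsilon}f$ is norm continuous in $\A$ and has a limit at $0$. It tends to $0$ at infinity, since the kernel does so in $L_1+L_\infty$. Choose $t_0<\dots<t_N$ so that its oscillation is at most $\mu/5$ on each of the intervals $(0,t_0]$, $[t_{i-1},t_i]$ and $[t_N,\infty]$. Put
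\[
x_i=\zeta(T_{\Omega,t_{i-1}}f-T_{\Omega,t_i}f)\zeta,\qquad1\le i\le N .
\]
Then $\|\zeta T_{\Omega,\varepsilon}f\zeta-\sum_{t_i>\varepsilon}x_i\|_\infty\le2\mu/5$ for every $\varepsilon$. Moreover $\sum_i\varphi(a_ix_i)=\Lambda_\Omega(\zeta a\zeta,f)$, and compression by $\zeta$ increases neither $\|a\|_\infty$ nor $\Var(a)$. Since $\lambda=C_\Omega$, \eqref{eq:dual} and the inequality of arithmetic and geometric means give
\[
\Big|\sum_i\varphi(a_ix_i)\Big|\le\frac\mu5\Var(a)+C_d\Big(1+\frac\lambda\mu\Big)C_\Omega\|f\|_1\|a\|_\infty .
\]
Lemma~\ref{lem:HB} now provides the $v_i$.

Next let $f\in L_1(\A)$ be arbitrary, and drop the normalizations. Split $f$ into four positive parts, approximate each by an element of $\core$, and repeat with the error. This yields
\[
f=\sum_{j\ge1}c_jf^{(j)},\qquad|c_j|=1,\quad f^{(j)}\in\core,\quad\|f^{(j)}\|_1\le C4^{-j}\|f\|_1 .
\]
Apply the case just proved to $f^{(j)}$, with parameters $\lambda$ and $2^{-j}\mu$. We obtain projections $\zeta_j$, independent of $\mu$, and families $(t_{j,i},v_{j,i})_i$. Take $\zeta=\bigwedge_j\zeta_j$ and the family $(t_{j,i},c_j\zeta v_{j,i}\zeta)_{j,i}$. The trace bound follows from $\varphi(1-\zeta)\le\sum_j\varphi(1-\zeta_j)$. The uniform errors add up to at most $\mu$, because $T_{\Omega,\varepsilon}$ is continuous into $L_1(\A)+\A$. Finally,
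\[
\sum_{j,i}\|v_{j,i}\|_1\lesssim\sum_j\Big(1+\frac{2^j\lambda}\mu\Big)4^{-j}C_\Omega\|f\|_1\lesssim\Big(1+\frac\lambda\mu\Big)C_\Omega\|f\|_1 .
\]
Theorem~\ref{thm:step} follows. \qed

\subsection{Completion of Theorem~\ref{thm:main}}

Let $\zeta$ be the projection of Theorem~\ref{thm:step}. We first prove (ii), by the usual passage from jumps to variation \cite{Bou,JSW}. Since $\mathcal V_\varrho$ decreases with $\varrho$, we may assume $\varrho=2+\vartheta$ with $0<\vartheta\le1$. For $k\ge0$, let $(t_{k,i},v_{k,i})_i$ be the family given by Theorem~\ref{thm:step} for $\mu_k=2^{-k}\lambda$. Put $\beta_0=1$ and $\beta_k=\vartheta2^{-k(\varrho-1)}$ for $k\ge1$. Then
\[
\sum_{k,i}\beta_k\|v_{k,i}\|_1\lesssim\Big(1+\vartheta\sum_{k\ge1}2^{-k\vartheta}\Big)C_\Omega\|f\|_1\lesssim C_\Omega\|f\|_1 .
\]
Apply Lemma~\ref{lem:cut} to $(\beta_kv_{k,i})_{k,i}$ at height $\lambda$, and intersect the resulting projection with $\zeta$. We get $e\le\zeta$ with $\lambda\varphi(1-e)\lesssim C_\Omega\|f\|_1$. All $eT_{\Omega,\varepsilon}fe$ are bounded, and for every normal $\omega$ of norm at most one,
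\[
\sum_k\beta_k\Sigma_k\le\lambda,\qquad\text{where }\Sigma_k=\sum_i|\omega(ev_{k,i}e)| .
\]
The path $u_\varepsilon=\omega(eT_{\Omega,\varepsilon}fe)$ stays within $\mu_k$ of a path of total variation at most $\Sigma_k$. Let $d_j$ be the moduli of its increments along an increasing sequence of radii. Then $\sum_j(d_j-2\mu_k)_+\le\Sigma_k$, so the $d_j$ that exceed $4\mu_k$ have sum at most $2\Sigma_k$. Separating the cases $d_j>4\mu_0$ and $4\mu_k<d_j\le8\mu_k$, $k\ge1$, we obtain
\[
\sum_jd_j^\varrho\le(2\Sigma_0)^\varrho+2\sum_{k\ge1}(8\mu_k)^{\varrho-1}\Sigma_k\le C\lambda^\varrho/\vartheta .
\]
Hence $\mathcal V_\varrho((eT_{\Omega,\varepsilon}fe)_\varepsilon)\le C\vartheta^{-1/2}\lambda$, and (ii) follows on rescaling $\lambda$.

If $\mu\ge\lambda$, then (i) follows from (ii) with $\varrho=3$, which leaves no jump larger than $\mu$. Suppose $\mu<\lambda$, and take the family $(t_i,v_i)$ of Theorem~\ref{thm:step} for $\mu/4$. Then $\sum_i\|v_i\|_1\lesssim(\lambda/\mu)C_\Omega\|f\|_1$. Lemma~\ref{lem:cut} at height $\lambda^2/(2\mu)$ gives $e\le\zeta$ with $\lambda\varphi(1-e)\lesssim C_\Omega\|f\|_1$. A jump of $u$ larger than $\mu$ forces a jump of the approximating path larger than $\mu/2$. Therefore
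\[
\frac\mu2N_\mu(u)\le\sum_i|\omega(ev_ie)|\le\frac{\lambda^2}{2\mu},
\]
which is (i). \qed

\section{Proof of Lemma~\ref{lem:good}}\label{sec:good}

We use $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)\dd x$. The following estimate plays the role of L\'epingle's inequality.

\begin{lemma}\label{lem:lep}
For every test function $a$ and every $s>0$,
\[
\int_0^\infty\int_{s\le t|\xi|<2s}\|\widehat{a_t}(\xi)\|_{L_2(\M)}^2\dd\xi\dt\lesssim\|a\|_\infty\Var(a).
\]
\end{lemma}

\begin{proof}
Let $H_t$ be the multiplier with symbol $e^{-t^2|\xi|^2/s^2}$. It is a contraction on $L_1(\A)$ and on $\A$. For $b\in L_1(\A)\cap\A$, put
\[
\Phi(t,b)=\varphi(b^*H_tb)=(2\pi)^{-d}\int e^{-t^2|\xi|^2/s^2}\|\widehat b(\xi)\|_{L_2(\M)}^2\dd\xi .
\]
Then
\[
|\Phi(t,b)-\Phi(t,b')|\le\|b-b'\|_1(\|b\|_\infty+\|b'\|_\infty),\qquad
\int_{s\le t|\xi|<2s}\|\widehat b(\xi)\|_{L_2(\M)}^2\dd\xi\lesssim-t\,\partial_t\Phi(t,b).
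\]
So the integral in the statement is at most $C_d$ times
\[
\sum_{i=1}^N[\Phi(t_{i-1},a_i)-\Phi(t_i,a_i)]=\sum_{i=0}^N[\Phi(t_i,a_{i+1})-\Phi(t_i,a_i)]\le2\|a\|_\infty\Var(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Assume $\|\Omega\|_1=1$. The symbol of $S_t^\Psi$ is $m_\Psi(t\xi)$, where $m_\Psi(\xi)=\int\Psi(\theta)e^{-i\theta\cdot\xi}\dd\sigma(\theta)$. For $l\in\Z$, put
\[
\alpha_l=\sup_{|\xi|=1}\Big(\int_{2^l}^{2^{l+1}}|m_\Omega(t\xi)|^2\dt\Big)^{1/2}.
\]
By Plancherel's theorem,
\[
|\Lambda_\Omega(a,h)|\lesssim\sum_l\iint_{2^l\le t|\xi|<2^{l+1}}|m_\Omega(t\xi)|\,\|\widehat h(\xi)\|_{L_2(\M)}\|\widehat{a_t}(-\xi)\|_{L_2(\M)}\dd\xi\dt .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:lep} bound the $l$th term by $C_d\alpha_l\|h\|_2(\|a\|_\infty\Var(a))^{1/2}$. It remains to show that $\sum_l\alpha_l\lesssim C_\Omega$.

By \eqref{eq:mean}, $|m_\Omega(\xi)|\le|\xi|$, which takes care of $l\le0$. For $l>0$ we argue as in \cite{DR}. If $\Psi$ is bounded, $|\xi|=1$ and $s>0$, we expand the square and use $|\int_s^{2s}e^{-itc}\dd t/t|\le C|sc|^{-1/4}$ to get
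\begin{equation}\label{eq:decay}
\int_s^{2s}|m_\Psi(t\xi)|^2\dt\lesssim\|\Psi\|_\infty^2s^{-1/4}\iint\frac{\mathrm d\sigma(\theta)\dd\sigma(\theta')}{|\xi\cdot(\theta-\theta')|^{1/4}}\lesssim\|\Psi\|_\infty^2s^{-1/4}.
\end{equation}
The last integral is finite because $\xi\cdot\theta$ has density at most $C_d(1-x^2)^{-1/2}$ on $(-1,1)$. Split $\Omega$ at height $2^{l/16}$, and use $|m_\Psi|\le\|\Psi\|_1$ for the large part. This gives
\[
\alpha_l\lesssim2^{-l/16}+\int_{\{|\Omega|>2^{l/16}\}}|\Omega|\dd\sigma ,
\]
and the sum over $l>0$ is at most $C_dC_\Omega$.
\end{proof}

\section{Proof of Lemma~\ref{lem:bad}}\label{sec:bad}

The proof needs two preliminary estimates, one for damped sums and one for full sums.

\subsection{Damped sums}

Let $h_1,\dots,h_N\in L_1(\A)\cap\A$ be positive, and let $y_1,\dots,y_N\in\A$ satisfy $\sum_ky_k^*y_k\le Y$ with $Y\in L_2(\A)\cap\A$. Put $Z_k=h_k^{1/2}y_k$ and $H=\sum_k\|h_k\|_1$. For $\kappa\ge1$, let $W_k=(1+\kappa h_k)^{-1}$. In $\mathbb M_N\otimes\A$, with matrix units $\mathsf e_{ij}$ and the usual trace on $\mathbb M_N$, define
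\begin{equation}\label{eq:U}
U_k=\sum_{i\le k}\mathsf e_{i1}\otimes(\kappa h_i)^{1/2}W_iW_{i+1}\cdots W_k,\qquad
\mathcal F=\sum_{k=1}^NU_k(\mathsf e_{11}\otimes Z_k).
\end{equation}

\begin{lemma}\label{lem:damp}
Each $U_k$ is a contraction. Suppose that $\mathcal F=G+R$, with $G\in L_r$ for some $1<r<2$ and $R\in L_1$. If $a_1,\dots,a_N\in L_1(\A)$ are contractions and $a_0=0$, then
\[
\Big|\sum_k\varphi(a_kZ_k)\Big|\le\kappa^{-1/4}\Big(H^{1/2}\|Y\|_2+\sum_k\|a_k-a_{k-1}\|_1\Big)
+(\kappa H)^{1/2}\big(\|G\|_r^r+2\|R\|_1\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $k$ and put $O_i=W_i\cdots W_k$, with $O_{k+1}=1$. Since $W_i\kappa h_iW_i\le1-W_i^2$,
\[
U_k^*U_k\le\mathsf e_{11}\otimes\sum_{i\le k}(O_{i+1}^*O_{i+1}-O_i^*O_i)\le1 .
\]

Now let $z_i=\sum_{k\ge i}W_i\cdots W_kZ_k$ and $z_{N+1}=0$. Then
\begin{equation}\label{eq:rec}
(1+\kappa h_i)z_i=z_{i+1}+Z_i,\qquad\mathcal F=\sum_i\mathsf e_{i1}\otimes(\kappa h_i)^{1/2}z_i .
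\end{equation}
Multiply the first identity on the left by $z_i^*$ and take real parts. We have
\[
2\operatorname{Re}(z_i^*z_{i+1})\le z_i^*z_i+z_{i+1}^*z_{i+1},\qquad
2\operatorname{Re}(z_i^*h_i^{1/2}y_i)\le\kappa z_i^*h_iz_i+\kappa^{-1}y_i^*y_i ,
\]
and therefore $z_i^*z_i+\kappa z_i^*h_iz_i\le z_{i+1}^*z_{i+1}+\kappa^{-1}y_i^*y_i$. Summation gives the energy inequality
\[
z_k^*z_k+\kappa\sum_{i\ge k}z_i^*h_iz_i\le\kappa^{-1}Y\qquad(1\le k\le N).
\]
Let $e=\one_{[0,\sqrt\kappa]}(Y)$ and $F=\mathcal F(1\otimes e)$. It follows that
\[
\|z_ke\|_\infty\le\kappa^{-1/4},\qquad\|F\|_\infty\le1 .
\]

By \eqref{eq:rec},
\[
Z_k=Z_k(1-e)+(z_k-z_{k+1})e+\kappa h_kz_ke .
\]
For the first term, the Cauchy--Schwarz inequality gives
\[
\sum_k\|Z_k(1-e)\|_1\le H^{1/2}\varphi(Y(1-e))^{1/2}\le\kappa^{-1/4}H^{1/2}\|Y\|_2 .
\]
For the second, summation by parts gives
\[
\Big|\sum_k\varphi\big(a_k(z_k-z_{k+1})e\big)\Big|=\Big|\sum_k\varphi\big((a_k-a_{k-1})z_ke\big)\Big|\le\kappa^{-1/4}\sum_k\|a_k-a_{k-1}\|_1 .
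\]
For the third,
\[
\sum_k\|\kappa h_kz_ke\|_1\le\sum_k\|(\kappa h_k)^{1/2}\|_2\|(\kappa h_k)^{1/2}z_ke\|_2\le(\kappa H)^{1/2}\|F\|_2 .
\]
Finally, $F\in L_2$ is a contraction and $r'>2$, so $\|F\|_{r'}^{r'}\le\|F\|_2^2$. Pairing $F$ with $F=(G+R)(1\otimes e)$, we get
\[
\|F\|_2^2\le\|G\|_r\|F\|_{r'}+\|R\|_1\le\frac1r\|G\|_r^r+\frac1{r'}\|F\|_2^2+\|R\|_1 .
\]
Hence $\|F\|_2^2\le\|G\|_r^r+2\|R\|_1$.
\end{proof}

\subsection{The microlocal estimate}

Let $X$ be admissible of depth $n$ and mass $M$, with only finitely many nonzero $X_k,A_k,D_k$. Let $\mathcal R$ be a rectangular box centred at $0$, of any orientation, with all sides at least $2^{-n}$, and put $\mathcal R_k=2^{-k}\mathcal R$. Then
\begin{equation}\label{eq:box}
\Big\|\sum_k|\mathcal R_k|^{-1}\one_{\mathcal R_k}*D_k\Big\|_p\le C_{d,p}\Big\|\sum_k\E_{k+n}D_k\Big\|_p\le C_{d,p}M^{1/p}\qquad(1<p<\infty).
\end{equation}
Indeed, \eqref{eq:cover} gives $\one_{\mathcal R_k}*D_k\le\one_{C_d\mathcal R_k}*\E_{k+n}D_k$. One linear change of variables turns all the $\mathcal R_k$ into cubes, and Lemma~\ref{lem:inputs}(i) applies. The second inequality comes from \eqref{eq:adm}.

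Let $\|\Psi\|_\infty\le1$, let $J_k\subset I_k$ be intervals, and set
\begin{equation}\label{eq:K}
K_k(y)=\Psi(y/|y|)|y|^{-d}\one_{J_k}(|y|),\qquad\delta_0=\frac1{16d+32}.
\end{equation}
The next lemma uses the decomposition of Seeger \cite{Seeger}. We work with an exponent below $2$, because we have no bound for the averages of $A_k$.

\begin{lemma}\label{lem:micro}
There is $r\in(1,2)$, depending only on $d$, such that
\[
\sum_kK_k*X_k=G+R,\qquad\|G\|_r^r+\|R\|_1\lesssim2^{-\delta_0n}M .
\]
\end{lemma}

\begin{proof}
Partition $S^{d-1}$ into $L\approx2^{n(d-1)}$ sets $E_\nu$ of measure comparable to $1/L$, with points $\theta_\nu\in E_\nu$ such that $|\theta-\theta_\nu|\le2^{-n}$ on $E_\nu$. Fix a smooth $\psi:\R\to[0,1]$, equal to one on $[-2,2]$ and supported in $[-4,4]$. Put $\eta=2^{-n/(4d+8)}\ge2^{-n}$, and let $\Pi_\nu$ be the multiplier with symbol
\[
\psi_\nu(\xi)=\psi\big(\eta^{-1}\theta_\nu\cdot\xi/|\xi|\big).
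\]
With $K_{k\nu}(y)=K_k(y)\one_{E_\nu}(y/|y|)$ and $u_\nu=\sum_kK_{k\nu}*X_k$, define
\[
G=\sum_\nu\Pi_\nu u_\nu,\qquad R=\sum_\nu(1-\Pi_\nu)u_\nu .
\]

\emph{Estimate of $G$.} Let $\vartheta=1/(4d+2)$, and define $r\in(1,2)$ and $p\in(1,\infty)$ by
\[
\frac1r=\frac{1-\vartheta}2+\frac{2\vartheta}3,\qquad\frac2r=1+\frac1p .
\]
Let $\mathcal R$ be a box with half-side $1$ in the direction $\theta_\nu$ and half-sides $2^{-n}$ in the other directions. Then $|K_{k\nu}|\lesssim L^{-1}|\mathcal R_k|^{-1}\one_{\mathcal R_k}$. By \eqref{eq:holder} and \eqref{eq:box},
\begin{equation}\label{eq:sector}
\|u_\nu\|_r\le\Big\|\sum_k|K_{k\nu}|*A_k\Big\|_1^{1/2}\Big\|\sum_k|K_{k\nu}|*D_k\Big\|_p^{1/2}\lesssim L^{-1}M^{1/r}.
\end{equation}
If $|\xi|=1$ and $\psi_\nu(\xi)\ne0$, then $E_\nu$ lies in the band $\{|\theta\cdot\xi|\le5\eta\}$. Hence $\sum_\nu\psi_\nu(\xi)^2\lesssim\eta L$. By Plancherel's theorem, the map $(b_\nu)\mapsto\sum_\nu\Pi_\nu b_\nu$ has norm $\lesssim(\eta L)^{1/2}$ from $\ell_2(L_2)$ to $L_2$. By Lemma~\ref{lem:inputs}(ii) and H\"older's inequality, it has norm $\lesssim\eta^{-d}L^{1/3}$ from $\ell_{3/2}(L_{3/2})$ to $L_{3/2}$. Since $(1-\vartheta)/2-d\vartheta=1/4$, complex interpolation and \eqref{eq:sector} give
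\[
\|G\|_r\lesssim\eta^{1/4}L^{1/r'}\Big(\sum_\nu\|u_\nu\|_r^r\Big)^{1/r}\lesssim\eta^{1/4}M^{1/r}.
\]
Thus $\|G\|_r^r\lesssim\eta^{1/4}M=2^{-\delta_0n}M$.

\emph{Estimate of $R$.} Let $\ell_{k,\theta}$ be the image of the measure $\one_{J_k}(t)\dd t/t$ under $t\mapsto t\theta$. Then
\[
K_{k\nu}=\int_{E_\nu}\Psi(\theta)\ell_{k,\theta}\dd\sigma(\theta).
\]
The measure $\ell_{k,\theta}$ has mass at most one, and its derivative $\theta\cdot\nabla\ell_{k,\theta}$ is a measure of total variation at most $2^{k+2}$. Choose a smooth $\phi$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_j\phi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $F_j$ be the kernel with Fourier transform $\phi(2^{-j}\xi)(1-\psi_\nu(\xi))$.

Fix $\theta\in E_\nu$. On the support of $1-\psi_\nu$ we have $|\theta\cdot\xi|\ge(2\eta-2^{-n})|\xi|\ge\eta|\xi|$. So the function $\phi(\xi)(1-\psi_\nu(\xi))/(i\theta\cdot\xi)$ is smooth, and its derivatives of order at most $d+1$ are $O(\eta^{-d-2})$. Its inverse Fourier transform therefore has $L_1$ norm $O(\eta^{-d-2})$. After rescaling, this says that $F_j=\theta\cdot\nabla\widetilde F_j$ with $\|\widetilde F_j\|_1\lesssim\eta^{-d-2}2^{-j}$. Moving the derivative onto $\ell_{k,\theta}$, we obtain
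\[
\|F_j*\ell_{k,\theta}*X_k\|_1\lesssim\eta^{-d-2}2^{k-j}\|X_k\|_1 .
\]
In the same way $\|\nabla F_j\|_1\lesssim\eta^{-d-1}2^j$. As $X_k$ has mean zero on each cube of $\Q_{k+n-1}$,
\[
\|F_j*\ell_{k,\theta}*X_k\|_1\le\|F_j*X_k\|_1\lesssim\eta^{-d-1}2^{j-k-n}\|X_k\|_1 .
\]
The series $\sum_jF_j*\ell_{k,\theta}*X_k$ converges in $L_2$ to $(1-\Pi_\nu)(\ell_{k,\theta}*X_k)$, and $\sum_j\min(2^{k-j},2^{j-k-n})\lesssim2^{-n/2}$. Integrating in $\theta$ and summing in $\nu$ and $k$, we conclude that
\[
\|R\|_1\lesssim\eta^{-d-2}2^{-n/2}\sum_k\|X_k\|_1\le2^{-n/4}M .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Assume $\|\Psi\|_\infty\le1$ and write $V=\Var(a)$. Since $a$ has compact support, we may discard all $k$ outside a finite interval of integers. Multiplying $X_k,A_k,D_k$ by the central projection $\chi_k^\gamma\in\A_k$ preserves \eqref{eq:adm}. At the cost of a factor $3^d$, we may thus assume that, for one fixed $\gamma$,
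\[
X_k=\chi_k^\gamma X_k,\qquad A_k=\chi_k^\gamma A_k .
\]

Put $J=\lceil2^{\delta_0n/12}\rceil\le2^n$. Divide each $I_k$ into $J$ left-open intervals $I_{k,l}$ of equal length, with right endpoints $t_{k,l}$. For $t\in I_{k,l}$, write $a_t=a_{t_{k,l}}+a_t'$. Then
\begin{equation}\label{eq:split}
\Lambda_\Psi(a,X)=\Lambda_\Psi(a',X)+\sum_{l=1}^J\Lambda^l,\qquad
\Lambda^l=\sum_k\varphi\Big(a_{t_{k,l}}\int_{I_{k,l}}S_t^\Psi X_k\dt\Big).
\end{equation}

\subsubsection{The first term of \eqref{eq:split}}

Let $S_t$ denote $S_t^\Psi$ for $\Psi\equiv1$. Then $S_t^\Psi X_k\prec(S_tA_k,S_tD_k)$. By \eqref{eq:holder} and the Cauchy--Schwarz inequality,
\[
|\Lambda_\Psi(a',X)|^2\lesssim M\sum_{k,l}\int_{I_{k,l}}\varphi\big(a_t'(a_t')^*S_tD_k\big)\dt .
\]
Let $V_{k,l}$ be the sum of the $L_1$ norms of the jumps of $a$ in the interior of $I_{k,l}$, so that $\sum_{k,l}V_{k,l}\le V$. On $I_{k,l}$, the step function $a'$ is bounded by $2$ and vanishes at the right endpoint. Hence, on this interval,
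\[
a_t'(a_t')^*=\sum_ib_i\one_{\{t\le s_i\}},\qquad\sum_i\|b_i\|_1\le4V_{k,l},
\]
where the $s_i$ are the jump points. By the positivity of $S_tD_k$, the integral over $I_{k,l}$ is at most
\[
4V_{k,l}\Big\|\int_{I_{k,l}}S_tD_k\dt\Big\|_\infty\lesssim V_{k,l}\,2^{kd}\|\one_E*D_k\|_\infty,\qquad E=\{y:|y|\in I_{k,l}\}.
\]
Apply \eqref{eq:cover} with $m=k+n$. We have $\E_{k+n}D_k\le1$, and $|E^+|\lesssim2^{-kd}/J$ because $J\le2^n$. It follows that
\begin{equation}\label{eq:short}
|\Lambda_\Psi(a',X)|\lesssim(MV/J)^{1/2}.
\end{equation}

\subsubsection{The second term of \eqref{eq:split}}

Fix $l$, and define $K_k$ by \eqref{eq:K} with $J_k=I_{k,l}$. Then $\Lambda^l=\sum_k\varphi(a_{t_{k,l}}Z_k)$, where $Z_k=K_k*X_k$. We have $|K_k|\le B_k$, where $B_k=2^{(k+1)d}\one_{[-2^{-k},2^{-k}]^d}$. Put
\[
h_k=2^{(k+1)d}\sum_{Q\in\Q_k:\,3Q\in\Q_k^\gamma}\one_{3Q}\otimes\int_QA_k,\qquad Y=\sum_kB_k*D_k .
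\]
Since $B_k*A_k\le h_k$, we have $Z_k\prec(h_k,B_k*D_k)$. Thus $Z_k=h_k^{1/2}y_k$ with $\sum_ky_k^*y_k\le Y$. Moreover,
\[
H=\sum_k\|h_k\|_1\le6^dM,\qquad\|Y\|_2\lesssim M^{1/2},
\]
the last bound being \eqref{eq:box} for $\mathcal R=[-1,1]^d$.

Form $U_k$ and $\mathcal F$ as in \eqref{eq:U}, with the indices in increasing order and $\kappa=2^{2\delta_0n/3}$. Each $h_i$ is constant on the cubes of $\Q_i^\gamma$, and $U_k$ involves only the $h_i$ with $i\le k$. So $U_k$ is constant on the cubes of $\Q_k^\gamma$, and in particular lies in $\mathbb M_N\otimes\A_k$. By \eqref{eq:commute},
\[
\mathcal F=\sum_kK_k*\widetilde X_k,\qquad\widetilde X_k=U_k(\mathsf e_{11}\otimes X_k).
\]
The $U_k$ are contractions, and
\[
\widetilde X_k\prec\big(U_k(\mathsf e_{11}\otimes A_k)U_k^*,\ \mathsf e_{11}\otimes D_k\big),\qquad\E_{k+n-1}\widetilde X_k=0 .
\]
Hence $(\widetilde X_k)$ is admissible of depth $n$ and mass $M$ over the algebra $\mathbb M_N\otimes\M$. Lemma~\ref{lem:micro}, whose constants do not depend on the algebra, gives $\mathcal F=G+R$ with $\|G\|_r^r+\|R\|_1\lesssim2^{-\delta_0n}M$. The sequence $(a_{t_{k,l}})_k$, preceded by $0$, has total variation at most $V$ in $L_1(\A)$. Lemma~\ref{lem:damp} therefore yields
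\begin{equation}\label{eq:long}
|\Lambda^l|\lesssim\kappa^{-1/4}(M+V)+\kappa^{1/2}2^{-\delta_0n/2}M\lesssim2^{-\delta_0n/6}(M+V).
\end{equation}

\subsubsection{Conclusion}

Put $\delta=\delta_0/48$. By \eqref{eq:split}, \eqref{eq:short}, \eqref{eq:long} and the choice of $J$,
\[
|\Lambda_\Psi(a,X)|\lesssim\big(J^{-1/2}+J2^{-\delta_0n/6}\big)(M+V)\lesssim2^{-2\delta n}(M+V).
\]
On the other hand, $|\Lambda_\Psi(a,X)|\lesssim M$ by \eqref{eq:trivial}. The geometric mean of these two bounds is
\[
2^{-\delta n}(M^2+MV)^{1/2}\le2^{-\delta n}\big[M+(MV)^{1/2}\big],
\]
which proves Lemma~\ref{lem:bad}. \qed

\appendix
\section{Rough averages}\label{sec:avg}

Consider
\[
\mathsf A_{\Omega,\varepsilon}f(x)=\varepsilon^{-d}\int_{|y|<\varepsilon}\Omega(y/|y|)f(x-y)\dd y,\qquad\mathsf A_{\Omega,\infty}=0 .
\]
Noncommutative weak type $(1,1)$ maximal estimates for these averages are due to Mei \cite{Mei} for $\Omega\equiv1$ and to Lai \cite{LaiAvg} for $\Omega\in L(\log^+L)^2$. For $\Omega\in L\log L$ they follow from \cite[Appendix~A]{CL}.

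\begin{theorem}\label{thm:avg}
Let $\Omega\in L(\log^+L)(S^{d-1})$, with no cancellation assumed. Then Theorems~\ref{thm:main} and~\ref{thm:step} hold with $\mathsf A_{\Omega,\varepsilon}$ in place of $T_{\Omega,\varepsilon}$.
\end{theorem}

\begin{proof}
Normalize as in Section~\ref{sec:main}. From $\mathsf A_{\Omega,t}h=t^{-d}\int_0^ts^{d-1}S_s^\Omega h\dd s$ we get
\[
\mathsf A_{\Omega,s}h-\mathsf A_{\Omega,s'}h=\int_s^{s'}\widetilde S_th\dt,\qquad
\widetilde S_t=d\int_0^1u^{d-1}(S_{ut}^\Omega-S_t^\Omega)\dd u .
\]
Let $\widetilde\Lambda(a,h)=\int_0^\infty\varphi(a_t\widetilde S_th)\dd t/t$. We claim that \eqref{eq:dual} holds for $\widetilde\Lambda$.

The dilate $a^u_t=a_{t/u}$ is a test function with the same supremum and variation as $a$, and
\[
\widetilde\Lambda(a,h)=d\int_0^1u^{d-1}\big[\Lambda_\Omega(a^u,h)-\Lambda_\Omega(a,h)\big]\dd u .
\]
Subsection~\ref{sec:badsum}, which does not use \eqref{eq:mean}, therefore gives the required bound for $\widetilde\Lambda(a,f-g)$.

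The symbol of $\widetilde S_t$ is $\widetilde m_\Omega(t\xi)$, where
\[
\widetilde m_\Psi(\xi)=d\int_0^1u^{d-1}\big(m_\Psi(u\xi)-m_\Psi(\xi)\big)\dd u .
\]
We have $|\widetilde m_\Psi(\xi)|\le\min(2,|\xi|)\|\Psi\|_1$ for every $\Psi$. By Minkowski's inequality, $\widetilde m_\Psi$ also satisfies \eqref{eq:decay}. These are the only properties of the symbol used in the proof of Lemma~\ref{lem:good}, so that lemma holds for $\widetilde\Lambda$. The claim follows.

For $f\in\core$, the map $\varepsilon\mapsto\mathsf A_{\Omega,\varepsilon}f$ is norm continuous in $\A$ and has a limit at $0$. It tends to $0$ at infinity, as one sees by approximating $\Omega$ in $L_1$ by bounded functions. Also, each $\mathsf A_{\Omega,\varepsilon}$ is bounded on $L_1(\A)$. The rest of Section~\ref{sec:main}, from Subsection~\ref{sec:complete} on, now applies without change.
\end{proof}

\end{document}
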